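\documentclass[prb,onecolumn]{revtex4}
\usepackage{amsmath,amssymb}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}

\title{Exact Strong-Disorder Localization Length of the Hubbard-Anderson Model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We calculate the zero-temperature localization length of the Hubbard-Anderson
model in the limit of strong disorder, without approximating the interaction.
The length is defined by the imaginary vector potential that depins the ground
state, with the hopping sent to zero before the energy resolution. Its inverse
is a single-site average, which we obtain in closed form from the free energy of
the six-vertex model. The result holds at every filling and, apart from a set of
hopping amplitudes of density zero, in every dimension. For a box distribution
of width $\Delta$, the length has exactly one maximum as a function of the
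repulsion $U$. At quarter filling it lies at $U=0.421\Delta$, whereas the two
static screening approximations give $0.268\Delta$ and $0.375\Delta$.
\end{abstract}

\maketitle

\section{Introduction}

A local repulsion acts on localized electrons in two opposite ways. It screens
the random potential, and it obstructs hopping. Henseler, Kroha, and
Shapiro\cite{hks1} described this competition at strong disorder by absorbing
the Hubbard repulsion $U$ into the site energies. For the resulting
single-particle chains they found a localization length $\xi$ with a maximum at
intermediate $U$, and they conjectured the same behavior in two and three
dimensions. Their two schemes, an atomic-limit and a Hartree-Fock approximation,
disagree on the position of the maximum. Both neglect spin correlations and are
not intended for half filling.

The static picture was later extended to higher dimensions within the
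self-consistent theory of localization.\cite{hks2} Nonmonotonic behavior has
also been seen in quantum Monte Carlo simulations\cite{cds} and in statistical
dynamical mean-field theory,\cite{swa} and $\xi$ has been estimated by
density-matrix renormalization and variational methods.\cite{ns,fga}
Localization has been proved within Hartree-Fock theory.\cite{ms} To our
knowledge, no exact expression for $\xi(U)$, and no proof that it is
nonmonotonic, has been given for the interacting model itself.

In this paper we obtain both at strong disorder. Following Hatano and
Nelson,\cite{hn} we measure $\xi^{-1}$ by the imaginary vector potential needed
to depin the ground state. For a single-particle chain this is the usual inverse
localization length at the Fermi level,\cite{hn,gk} the quantity calculated in
Ref.~\onlinecite{hks1}. For the clean half-filled Hubbard chain it is the
inverse charge correlation length.\cite{sm,fk,nh} Imaginary vector potentials
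have also been used to probe interacting disordered systems.\cite{ln,hwr}

At strong disorder the depinning field is large, so that the electrons hop
essentially in one direction. We show that this limit has commuting transfer
operators for arbitrary site energies. The closest precedent is the
unidirectional Bose-Hubbard chain, which is integrable\cite{zheng} even with
disorder.\cite{eb} We then determine the threshold and prove that it is stable
against the remaining hopping terms, uniformly in the volume. This establishes
the conjectured nonmonotonicity for the depinning length of the full model. It
also shows that both static approximations miss a term linear in $U/\Delta$,
which persists however strong the disorder is.

\section{Localization length from an imaginary vector potential}

On a periodic hypercubic lattice of $L^d$ sites we consider
\begin{equation}\label{H}
H=\sum_i h_{v_i}(n_i)-t\left(e^{g}F+e^{-g}F^\dagger+T_\perp\right),\qquad
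h_v(n)=vn+\frac U2\,n(n-1).
\end{equation}
Here $U\ge0$, $n_i=n_{i\uparrow}+n_{i\downarrow}$, and $v_i=\varepsilon_i-\mu$.
The operator $F=\sum_{i,\sigma}c^\dagger_{i+e_1,\sigma}c_{i\sigma}$ moves an
electron forward along the first axis, and $T_\perp$ is the ordinary
nearest-neighbor hopping along the other axes. At $g=0$ this is the
Hubbard-Anderson model. An isolated site has ground-state energy and charge gap
\begin{equation}
e(v)=\min(0,v,2v+U),\qquad r(v)=\min(|v|,|v+U|).
\end{equation}
We assume that the $v_i$ are independent, identically distributed, and bounded,
and that $\langle|\ln r|\rangle<\infty$. Angular brackets denote the disorder
average, and $C_0$ denotes a bound on $|h_v(n)|$.

Let $E_L(g)$ be the smallest real part of an eigenvalue of $H$ in Fock space. We
define the energy gain per site, and the localization length at energy
resolution $\delta\ge0$, by
\begin{equation}\label{def}
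\Phi(g)=\limsup_{L\to\infty}\frac{\langle E_L(0)-E_L(g)\rangle}{L^d},\qquad
\xi_\delta^{-1}=\inf\{g\ge0:\ \Phi(g)>\delta\}.
\end{equation}
As $\delta\to0$ at fixed $t$, $\xi_\delta^{-1}$ decreases to $\xi_0^{-1}$.

Let us recall why this is the usual length for a noninteracting
chain.\cite{hn,gk} If $\mathsf h_g$ is the single-particle matrix and $z_j$ are
its eigenvalues, then $E_L(g)=\Tr\mathsf h_g-\sum_j|\mathrm{Re}\,z_j|$.
Therefore
\begin{equation}
E_L(0)-E_L(g)=\frac1\pi\int d\omega\,
\ln\left|\frac{\det(i\omega-\mathsf h_g)}{\det(i\omega-\mathsf h_0)}\right| .
\end{equation}
The two determinants differ by $\pm t^L(2\cosh gL-2)$. After division by $L$ the
integrand is uniformly integrable, since it has only logarithmic singularities
and is exponentially small at large $\omega$. With $D(E)$ the density of states
measured from $\mu$, we obtain
\begin{equation}\label{free}
\Phi(g)=\frac1\pi\int d\omega\,
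\max\left\{0,\ g-\int dE\,D(E)\ln\frac{|E-i\omega|}{t}\right\}.
\end{equation}
Hence $\xi_0^{-1}=\int dE\,D(E)\ln(|E|/t)$, which is the Thouless relation used
in Ref.~\onlinecite{hks1}.

To state the interacting result, we assign a weight $w(v)$ to each site. A site
with $-U<v<0$ is singly occupied in the atomic limit. Removing its electron
costs $a=-v$, and adding a second one costs $b=v+U$. We set
\begin{equation}\label{w}
w(v)=\begin{cases}
\dfrac{1}{2U}\,
\dfrac{\Gamma\!\left(\frac{a}{2U}\right)\Gamma\!\left(\frac{b}{2U}\right)}
{\Gamma\!\left(\frac12+\frac{a}{2U}\right)\Gamma\!\left(\frac12+\frac{b}{2U}\right)},
& -U<v<0,\\[3ex]
1/r(v), & \text{otherwise},
\end{cases}
\qquad\quad \gamma=-\langle\ln w\rangle .
\end{equation}

\medskip\noindent\textbf{Theorem.} \emph{In every dimension $d$, and for all
$U\ge0$ and $\mu$,}
\begin{align}
\liminf_{t\to0}\left(\xi_\delta^{-1}+\ln t\right)&\ge\gamma
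\quad\text{\emph{for every }}\delta>0,\label{thmA}\\
\lim_{\delta\to0}\ \limsup_{t\to0,\ t\in S}\left(\xi_\delta^{-1}+\ln t\right)
&\le\gamma .\label{thmB}
\end{align}
\emph{For $d=1$ the set $S$ contains all $t>0$. For $d\ge2$ it has density one
at the origin, i.e., $|S\cap[0,t_1]|/t_1\to1$ as $t_1\to0$.}

\medskip
In this sense $\xi^{-1}=-\langle\ln(tw)\rangle+o(1)$. The proof occupies the
next three sections.

\section{Unidirectional limit}\label{secQ}

We fix the forward amplitude $\kappa=te^g$ and write
\begin{equation}\label{Hk}
H=\sum_ih_{v_i}(n_i)-\kappa F-\frac{t^2}{\kappa}F^\dagger-tT_\perp,\qquad
P_L(t)=-\frac{\langle E_L\rangle}{L^d}.
\end{equation}
At $t=0$ the system consists of independent rings with forward hopping only. For
the moment we drop the fermion signs, replacing $c_{i\sigma}$ by hard-core
bosons $\phi_{i\sigma}$ that commute for different $(i,\sigma)$. The signs are
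restored in Sec.~\ref{sect}.

We expand $\Tr e^{-\beta H}$ in $\kappa$ and use space as the transfer
direction, as in the quantum transfer matrix method.\cite{suzuki} The hops
across one bond are described by a pair $X=(X_\uparrow,X_\downarrow)$ of finite
sets of times on a circle of length $\beta$. In a periodic history the numbers
$W_\sigma=|X_\sigma|$ are the same on all bonds. We write
$W=(W_\uparrow,W_\downarrow)$ and $m=W_\uparrow+W_\downarrow$. The
configurations with given $W$ form a connected space $\mathcal C_W$ of volume
$\beta^m/(W_\uparrow!\,W_\downarrow!)$.

Let $Q_v(Y,X)$ be the sum of $\exp[-\int_0^\beta h_v(n(\tau))\,d\tau]$ over the
periodic histories of one site in which particles enter at the times $X$ and
leave at the times $Y$. This kernel lies between $0$ and $4e^{C_0\beta}$, so it
defines a Hilbert-Schmidt operator on $L^2(\mathcal C_W)$. For one bosonic ring,
\begin{equation}\label{Z}
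\Tr e^{-\beta H}=\sum_W\kappa^{mL}\Tr\left(Q_{v_L}\cdots Q_{v_1}\right).
\end{equation}

These operators satisfy
\begin{equation}\label{comm}
Q_v^\dagger=e^{-\beta(2v+U)}\,Q_{-v-U},\qquad Q_vQ_{v'}=Q_{v'}Q_v .
\end{equation}
The first relation is the particle-hole identity $h_v(2-n)=2v+U+h_{-v-U}(n)$.
For the second we construct an intertwiner, in the manner of
Baxter.\cite{baxter} The kernel of $Q_{v'}Q_v$ is a trace over two sites, with
$\phi^\dagger_{1\sigma}$ inserted at the times $X_\sigma$ and $\phi_{2\sigma}$
at the times $Y_\sigma$. Between the insertions the two sites evolve with
\begin{equation}
K(\zeta)=\frac\zeta2J+\frac U4J^2-B^\dagger+K_0,\qquad
\zeta=v-v',\quad J=n_1-n_2,\quad B=\sum_\sigma\phi^\dagger_{1\sigma}\phi_{2\sigma},
\end{equation}
where $K_0$ depends only on $n_1+n_2$ and $v+v'$. From $[J,B]=2B$ and
$[B,B^\dagger]=J$ we get
\begin{equation}
K(-\zeta)B^k-B^kK(\zeta)=(Uk-\zeta)\,B^k(J+k)+k\,B^{k-1}(J+k-1).
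\end{equation}
Since $B^3=0$, the invertible operator
\begin{equation}
R=1+\zeta B+\tfrac12\zeta(\zeta-U)B^2
\end{equation}
obeys $K(-\zeta)R=RK(\zeta)$. It also commutes with $\phi^\dagger_{1\sigma}$ and
$\phi_{2\sigma}$, because $B$ does. Conjugation by $R$ inside the trace
therefore exchanges $v$ and $v'$, which proves Eq.~(\ref{comm}).

The kernel $Q_v(Y,X)$ is positive whenever $X_\sigma$ and $Y_\sigma$ alternate
around the circle for both spins. Taking $Y$ slightly later than $X$, we see
that each $X$ has a neighborhood on which the kernel of $Q_v^\dagger Q_v$ is
positive. As $\mathcal C_W$ is connected, $Q_v^\dagger Q_v$ is irreducible. By
the Perron-Frobenius theorem its largest eigenvalue is simple, with a strictly
positive normalized eigenfunction $\Omega$.

By Eq.~(\ref{comm}), $\Omega$ is an eigenfunction of every $Q_{v'}$ and
$Q_{v'}^\dagger$. Being positive, it is the leading eigenfunction of every
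$Q_{v'}^\dagger Q_{v'}$. Thus $\Omega$ is independent of $v$, and
\begin{equation}\label{PF}
Q_v\Omega=Q_v^\dagger\Omega=q_W(v)\,\Omega,\qquad q_W(v)=\|Q_v\|,\qquad
\big\|Q_v|_{\Omega^\perp}\big\|\le\vartheta\,q_W(v).
\end{equation}
For fixed $\beta$ and $W$, continuity allows us to choose $\vartheta<1$
uniformly on bounded sets of $v$. Since $0\le n\le2$, we also have
\begin{equation}\label{Lip}
|\ln q_W(v)-\ln q_W(v')|\le2\beta|v-v'| .
\end{equation}
The leading part of the random product in Eq.~(\ref{Z}) is thus a product of
numbers. Its growth is measured by
\begin{equation}\label{pbeta}
p_\beta(\kappa)=\frac1\beta\,\sup_W\left[m\ln\kappa+\langle\ln q_W\rangle\right],
\end{equation}
which lies between $0$ and $C_0+2\kappa+\beta^{-1}\ln4$.

\section{Reduction to the six-vertex model}\label{sec6v}

We now estimate $q_W(v)$, beginning with $-U<v<0$. A history with $m\ge1$
consists of $m$ disjoint excursions from single occupancy. Excursion $j$
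contains one entry time $x_j$ and one exit time $y_j=x_j+\tau_j$. If $\tau_j<0$,
the resident electron leaves first and is replaced, with relative weight
$e^{-a|\tau_j|}$. If $\tau_j>0$, an electron of opposite spin enters and either
of the two leaves, with relative weight $e^{-b\tau_j}$.

Let $s=\pm1$ be the resident spin and $\sigma=\pm1$ the passing spin.
Integrating over all $\tau_j$ gives the following weights for
$(s,\sigma)\to(s',\sigma')$:
\begin{equation}\label{vert}
(s,s)\to(s,s):\ \frac1a,\qquad
(s,-s)\to(s,-s):\ \frac1b,\qquad
(s,-s)\to(-s,s):\ \frac1a+\frac1b .
\end{equation}
These are six-vertex weights at the isotropic antiferromagnetic point. With
$u=a/U$ they equal $(1-u,u,1)/[Uu(1-u)]$. Multiplying $m$ vertices and tracing
over the resident spin gives the row transfer matrix $T_m$, which acts on
$(\sigma_1,\dots,\sigma_m)$. We put $w_m=\|T_m\|^{1/m}$ and collect three facts
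about it.

First, $T_m$ is normal. Transposition exchanges $a$ and $b$, and six-vertex
transfer matrices with the same anisotropy commute.\cite{baxter} Hence $\|T_m\|$
is the largest eigenvalue.

Second, for even $m$ this eigenvalue occurs in the sector $\sum_j\sigma_j=0$.
Indeed, reversing the sign of the second weight in Eq.~(\ref{vert}) makes the
vertex SU(2) invariant. It multiplies the matrix elements of $T_m$ by
$\prod_{j\,\rm odd}\sigma_j\prod_{j\,\rm even}\sigma'_j$, which in each sector
is a similarity transformation up to an overall sign.

Third, the limit of $w_m$ is known from the work of Lieb and
Sutherland.\cite{ls} A rigorous proof is given in Ref.~\onlinecite{dkkmt},
Theorem~1. For the weights $(1-u,u,1)$ with $0<u\le\frac12$, the largest
eigenvalue $\Lambda_m$ satisfies, along even $m$,
\begin{equation}
\lim_{m\to\infty}\frac{\ln\Lambda_m}{m}
=\ln u+\int_0^\infty\frac{\sinh[2(1-u)x]}{\cosh x}\,\frac{e^{-x}}{x}\,dx
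=\ln\frac{2\,\Gamma(1+\frac u2)\,\Gamma(\frac{3-u}2)}
{\Gamma(\frac{1+u}2)\,\Gamma(1-\frac u2)} .
\end{equation}
The last form follows from $e^{-x}/\cosh x=2\sum_{k\ge1}(-1)^{k-1}e^{-2kx}$, and
it extends to $u>\frac12$ by the symmetry $u\to1-u$. Restoring the prefactor
gives $w_m\to w$ along even $m$, with $w$ as in Eq.~(\ref{w}).

Fixing one spin in $T_{m+1}$ shows that
$\|T_{m+1}\|\ge\min(1/a,1/b)\|T_m\|$. Thus $\limsup w_m\le w$ along all $m$. The
fully polarized state and the norm of a single vertex give $1/r\le w_m\le6/r$,
so these limits can be taken under the disorder average.

For empty and doubly occupied sites we set $w_m=w=1/r$. We claim that, for all
three types of site,
\begin{align}
q_W(v)&\le4\,e^{-\beta e(v)}\,w_m^m &&\text{for all }W,\label{qup}\\
q_W(v)&\ge e^{-\beta e(v)}\left[\theta(r\beta/m)\,w_m\right]^m
&&\text{for }W_\uparrow=W_\downarrow\ge1,\label{qlow}
\end{align}
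where $\theta(z)=1-(1-e^{-z})/z$ increases from $0$ to $1$.

The bound (\ref{qup}) is trivial for $m=0$. For a singly occupied site and
$m\ge1$, order the entry times as $0\le x_1<\dots<x_m<\beta$. Let $f,f'\ge0$ be
functions on $\mathcal C_W$, regarded as vectors in spin space, and extend $f$
by zero to $\mathbb R^m$. At most one excursion straddles the time origin. Hence
$(y_1,\dots,y_m)$ lies in one of three copies of the ordered simplex: all $y_j$
in $[0,\beta)$, or only $y_1<0$, or only $y_m\ge\beta$. Extend $f'$ periodically
to these copies and by zero elsewhere, which multiplies its norm by $\sqrt3$.

If we now drop the condition that the excursions be disjoint, the matrix element
$(f',Q_vf)$ can only increase. The operator becomes $e^{-\beta e(v)}$ times a
convolution on $\mathbb R^m$ with a nonnegative matrix kernel whose integral is
$T_m$. Its Fourier transform is bounded entrywise by $T_m$, and so
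$q_W\le\sqrt3\,e^{-\beta e(v)}\|T_m\|$.

For an empty site, $v>0$, setting $U=0$ increases the kernel and makes it
factorize over the spins. Pairing each entry with the next exit of the same
spin, the same convolution argument bounds each factor by $2v^{-W_\sigma}$.
Doubly occupied sites follow from the first relation in Eq.~(\ref{comm}).

To prove Eq.~(\ref{qlow}), divide the circle into $m$ windows of length
$\tau_0=\beta/m$. Take $f=\chi(\sigma_1,\dots,\sigma_m)$ if each window contains
exactly one time, and $f=0$ otherwise. For a singly occupied site, $\chi\ge0$ is
a leading eigenvector of $T_m$ with $\sum_j\sigma_j=0$. For the other sites any
nonzero $\chi\ge0$ in this sector will do. In $(f,Q_vf)/(f,f)$ we keep only the
histories that are in an atomic ground state at all window boundaries. An
excursion with energy cost $\epsilon\ge r$ then has the weight
\begin{equation}
\frac1{\tau_0}\int_{0<x<y<\tau_0}e^{-\epsilon(y-x)}\,dx\,dy
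=\frac{\theta(\epsilon\tau_0)}{\epsilon}\ge\frac{\theta(r\tau_0)}{\epsilon}
\end{equation}
in place of $1/\epsilon$. This gives Eq.~(\ref{qlow}).

These bounds locate the threshold of $p_\beta$. If $\kappa<e^\gamma$, then
$\ln\kappa+\langle\ln w_m\rangle<0$ for all large $m$. By Eq.~(\ref{qup}),
$p_\beta+\langle e\rangle\le\mathrm{const}/\beta$. If $\kappa>e^\gamma$, we
choose $\tau_0$ so large that
$\ln\kappa-\gamma+\langle\ln\theta(r\tau_0)\rangle>0$, which is possible because
$\langle|\ln r|\rangle<\infty$. We then use Eq.~(\ref{qlow}) with
$\beta=m\tau_0$ and even $m\to\infty$. Together,
\begin{equation}\label{thr}
\limsup_{\beta\to\infty}p_\beta(\kappa)+\langle e\rangle\
\begin{cases}\le0,&\kappa<e^\gamma,\\ >0,&\kappa>e^\gamma.\end{cases}
\end{equation}

\section{Fermion signs and finite hopping}\label{sect}

The spectrum of a large non-Hermitian matrix can be very sensitive to small
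perturbations. The passage from $p_\beta$ to $P_L(t)$ therefore needs bounds
that are uniform in $L$.

We begin with a lower bound at $t=0$, where it suffices to treat one ring. In
the sectors with both $N_\uparrow$ and $N_\downarrow$ odd, the fermionic and
bosonic Hamiltonians are the same matrix. Let $Z_{\rm odd}$ be the trace of
$e^{-\beta H}$ over these sectors, so that $Z_{\rm odd}\le4^Le^{-\beta E_L}$.

Fix $\beta$ and $W$. Split the kernel of $Q_{v_2}Q_{v_1}$ into four parts,
according to the parities of $n_{1\sigma}+n_{2\sigma}$ at time zero. All four
parts are positive on a common open set. To see this for $W_\sigma\ge1$, take
$X_\sigma$ equally spaced and $Y_\sigma$ shifted by half a spacing. Each
particle may then spend either $\frac14$ or $\frac34$ of a spacing on each of
the two sites. The resulting values of $n_{1\sigma}+n_{2\sigma}$ differ by one
at all times, and both choices survive small changes of the times. For
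$W_\sigma=0$ the constant occupations can be chosen freely.

Consequently there is a bounded kernel $G\ge0$, nonzero and independent of the
disorder, that lies below all four parts. For each history of the other $L-2$
sites, one of the four parts makes both particle numbers odd. With
Eq.~(\ref{PF}) we find
\begin{equation}
Z_{\rm odd}\ge\kappa^{mL}\Tr\left(Q_{v_L}\cdots Q_{v_3}G\right)
=\kappa^{mL}\left[(\Omega,G\Omega)+O(\vartheta^{L-3})\right]\prod_{i=3}^Lq_W(v_i),
\end{equation}
where $(\Omega,G\Omega)>0$. We take the logarithm, average, let $L\to\infty$,
and optimize over $W$. This gives
$\liminf_LP_L(0)\ge p_\beta-\beta^{-1}\ln4$, and hence
\begin{equation}\label{low}
\liminf_{L\to\infty}P_L(0)\ge\limsup_{\beta\to\infty}p_\beta .
\end{equation}

For the upper bound we introduce, on the $d$-dimensional lattice, the bosonic
matrix
\begin{equation}
M_{t_0}=-\sum_ih_{v_i}(n_i)+\kappa F+t_0\left(F^\dagger+T_\perp\right).
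\end{equation}
We call its last terms weak hops. Its off-diagonal elements are nonnegative, and
we denote its Perron eigenvalue by $\lambda(M_{t_0})$. Suppose that the forward
amplitude in $H$ is at most $\kappa$, and that all other amplitudes, possibly
complex, have modulus at most $t_0$. Then $|e^{-\beta H}|\le e^{\beta M_{t_0}}$
entrywise, and so $-E_L\le\lambda(M_{t_0})$. We shall prove
\begin{equation}\label{up}
\lim_{t_0\to0}\ \limsup_{L\to\infty}\frac{\langle\lambda(M_{t_0})\rangle}{L^d}
\le\liminf_{\beta\to\infty}p_\beta .
\end{equation}

Consider first an open segment of $\ell$ sites with forward hopping only. Let
$M'$ be its matrix, supplemented by the source and sink
$\kappa\sum_\sigma(\phi^\dagger_{1\sigma}+\phi_{\ell\sigma})$. Let $D_\ell$ be
the Kantorovich distance between the empirical distribution of
$v_1,\dots,v_\ell$ and the true one, so that $\langle D_\ell\rangle\to0$ as
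$\ell\to\infty$. Equations (\ref{PF}) and (\ref{Lip}) give
\begin{equation}
\Tr e^{\beta M'}=\sum_W\kappa^{m(\ell+1)}\left(1,Q_{v_\ell}\cdots Q_{v_1}1\right)
\le e^{2\kappa\beta}\,e^{\beta\ell(p_\beta+2D_\ell)} .
\end{equation}
The factor $e^{2\kappa\beta}$ is the sum over $W$ of $\kappa^m$ times the volume
of $\mathcal C_W$. The matrix $M'$ is irreducible, because the segment can be
emptied and refilled at will. Letting $\beta\to\infty$, we obtain
\begin{equation}\label{seg}
0\le\lambda(M')\le2\kappa+\ell\Big(\liminf_{\beta\to\infty}p_\beta+2D_\ell\Big).
\end{equation}
The left inequality holds because the empty state has diagonal element zero. The
left Perron vector of $M'$ is strictly positive and continuous in the $v_i$.
Hence the column sums of $e^{\beta M'}$ are at most
$C_\ell\,e^{\beta\lambda(M')}$, with $C_\ell\ge1$ independent of $\beta$ and of
the disorder.

Now cut every ring into segments of $\ell$ sites, separated by single sites. At
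most $\ell$ sites per ring are left over. They contribute a factor
$e^{O(\beta\ell)}$ per ring, which drops out as $L\to\infty$. A column sum of
$e^{\beta M_{t_0}}$ is the total weight of all histories with a given initial
state. We bound the weight of each separating site by $e^{C_0\beta}$ and ignore
its occupation constraints. For a given list of weak hops, the sum over forward
hops then factorizes over the segments.

A segment touched by no weak hop contributes at most
$C_\ell\,e^{\beta\lambda(M')}$. A touched segment contributes at most
$e^{C_1\beta\ell}$ with $C_1=C_0+4\kappa$, as is seen by ignoring its
constraints as well. Each weak hop touches at most two segments, and there are at
most $4dL^d$ kinds of weak hop. Summing over all lists therefore multiplies the
bound without weak hops by at most $\exp(4dL^d\beta t_0e^{2C_1\beta\ell})$. The
spectral radius does not exceed the largest column sum, so
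\begin{equation}
\limsup_{L\to\infty}\frac{\langle\lambda(M_{t_0})\rangle}{L^d}
\le\frac{\langle\lambda(M')\rangle+C_0+\beta^{-1}\ln C_\ell}{\ell+1}
+4d\,t_0\,e^{2C_1\beta\ell}.
\end{equation}
We let $t_0\to0$, then $\beta\to\infty$, and then $\ell\to\infty$. With
Eq.~(\ref{seg}) this proves Eq.~(\ref{up}).

Equations (\ref{low}) and (\ref{up}) show that $p(\kappa)=\lim_\beta p_\beta$
exists and equals $\lim_LP_L(0)$. They also show that
$\bar P(t)=\limsup_LP_L(t)$ is at most $p+o(1)$ as $t\to0$. It remains to bound
$\bar P(t)$ from below.

In one dimension, the backward hopping adds nonnegative elements to $-H$ in the
sectors with $N_\uparrow$ and $N_\downarrow$ odd. It can only raise their Perron
eigenvalues. Equation (\ref{low}) was derived from these sectors alone, so
$\bar P(t)\ge p$ for all $t>0$.

For $d\ge2$ the fermion signs cannot be removed. We use subharmonicity instead,
in the spirit of Herman's bound on Lyapunov exponents.\cite{herman} By
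Vesentini's theorem,\cite{ves} the logarithm of the spectral radius of an
analytic matrix function is subharmonic. Applied to $e^{-H}$ with $H$ from
Eq.~(\ref{Hk}), this shows that $P_L(t)$ is subharmonic in complex $t$. Given
$\eta>0$, take $t_1$ sufficiently small and then $L$ large. By
Eqs.~(\ref{low}) and (\ref{up}), the function $\varphi=p+\eta-P_L$ is
nonnegative and superharmonic for $|t|<2t_1$, and $\varphi(0)\le2\eta$.

Every nonnegative superharmonic function on this disk satisfies
\begin{equation}\label{harn}
\frac1{t_1}\int_0^{t_1}\varphi(t)\,dt\le C\,\varphi(0)
\end{equation}
with an absolute constant $C$. By the Riesz decomposition it suffices to check
this for positive harmonic functions and for the Green function of the disk with
pole $z$. Harnack's inequality covers the former, and also the latter when
$|z|>\frac32t_1$. For $|z|\le\frac32t_1$ the left side is bounded because the
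logarithm is integrable, while $\varphi(0)=\ln(2t_1/|z|)\ge\ln\frac43$.

Equation (\ref{harn}) and Fatou's lemma give
$t_1^{-1}\int_0^{t_1}|\bar P(t)-p|\,dt\to0$ as $t_1\to0$. Hence
$\bar P(t)\to p$ along a set of density one. A diagonal argument yields one such
set $S$ that serves for a whole sequence $\kappa_j\downarrow e^\gamma$.

We can now complete the proof of the theorem. At $g=0$ the Hamiltonian is
Hermitian, so $|\langle E_L(0)\rangle/L^d-\langle e\rangle|\le2dt$. Let
$\kappa<e^\gamma$. Equations (\ref{up}) and (\ref{thr}), with $t_0=t$, give
$\Phi(g)\le o(1)$ uniformly for $0\le g\le\ln(\kappa/t)$. Thus
$\xi_\delta^{-1}\ge\ln(\kappa/t)$ for small $t$, which proves Eq.~(\ref{thmA}).
On the other hand, $\Phi(\ln(\kappa_j/t))$ tends to
$p(\kappa_j)+\langle e\rangle>0$ along $S$. For every $\delta$ below this limit
we get $\xi_\delta^{-1}\le\ln(\kappa_j/t)$ for small $t\in S$, which proves
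Eq.~(\ref{thmB}).

\section{Comparison with the static approximations}

Let $\varepsilon_i$ be uniform on $[-\Delta/2,\Delta/2]$, and put
$\hat U=U/\Delta$. As in Ref.~\onlinecite{hks1}, we fix $\mu$ by the filling
$\rho$ in the atomic limit. By particle-hole symmetry it suffices to take
$0<\rho\le1$. For $\hat U\le\rho$ we have $\mu=\frac12(\Delta\rho-\Delta+U)$,
and the fractions of empty, singly occupied, and doubly occupied sites are
\begin{equation}
\nu_0=1-\tfrac12(\rho+\hat U),\qquad\nu_1=\hat U,\qquad
\nu_2=\tfrac12(\rho-\hat U).
\end{equation}
Averaging Eq.~(\ref{w}) gives, in the sense of the theorem,
\begin{equation}\label{box}
\xi^{-1}=\ln\frac\Delta t-1+\sum_{k=0}^2\nu_k\ln\nu_k+\alpha\,\hat U+o(1),
\end{equation}
with
\begin{equation}\label{alpha}
\alpha=1+\ln2+4\int_{1/2}^1\ln\Gamma(x)\,dx-4\int_0^{1/2}\ln\Gamma(x)\,dx
=1+\tfrac43\ln2-12\ln A\approx-1.0609 .
\end{equation}
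Here $A$ is the Glaisher-Kinkelin constant. We used the classical integrals
$\int_0^1\ln\Gamma=\frac12\ln2\pi$ and
$\int_0^{1/2}\ln\Gamma=\frac5{24}\ln2+\frac14\ln\pi+\frac32\ln A$.

On $0\le\hat U\le\rho$, the function $\gamma$ is strictly convex. Its derivative
$\alpha+\ln(\nu_1/\sqrt{\nu_0\nu_2})$ runs from $-\infty$ to $+\infty$ and
vanishes at
\begin{equation}\label{Umax}
U_\xi=\frac{\Delta\,\rho(2-\rho)}{1+\sqrt{1-(1-4e^{2\alpha})\,\rho(2-\rho)}},
\qquad 1-4e^{2\alpha}\approx0.5207 .
\end{equation}

For $\hat U\ge\rho$ we have $\mu=\Delta(\rho-\frac12)$ if $\rho<1$, and we take
the center of the gap, $\mu=U/2$, if $\rho=1$. As $U$ grows, the empty sites are
unaffected. On each singly occupied site $b$ increases and $a$ does not
decrease. Now
\begin{equation}
aw=\frac{\Gamma(1+\frac u2)}{\Gamma(\frac{1+u}2)}\,
\frac{\Gamma(\frac{1-u}2)}{\Gamma(1-\frac u2)},\qquad u=\frac a{a+b},
\end{equation}
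and both ratios increase with $u$, because the digamma function is increasing.
Hence $w$ decreases strictly with $b$ and, by symmetry, with $a$. It follows
that $\gamma$ increases strictly for $\hat U\ge\rho$.

Thus, at every filling and in every dimension, the strong-disorder localization
length increases for $U<U_\xi$ and decreases for $U>U_\xi$. More explicitly, let
$U_1<U_\xi<U_2$. For sufficiently small $\delta>0$, and then for all
sufficiently small $t$ (in a set of density one if $d\ge2$), $\xi_\delta(U_\xi)$
exceeds both $\xi_\delta(U_1)$ and $\xi_\delta(U_2)$.

In one dimension and for $\rho<1$, the nonmonotonicity also holds at $\delta=0$:
\begin{equation}\label{strict}
\xi_0(U_\xi)>\max\{\xi_0(U=0),\ \xi_0(U=\infty)\}
\quad\text{for all sufficiently small }t .
\end{equation}
Here $U=\infty$ means that double occupancy is excluded. To prove this, note
first that $\xi_0^{-1}\le\xi_\delta^{-1}$, so Eq.~(\ref{thmB}) gives
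$\xi_0^{-1}(U_\xi)\le\gamma(U_\xi)-\ln t+o(1)$. At $U=0$, Eq.~(\ref{free}) gives
$\xi_0^{-1}=\langle\ln|v|\rangle-\ln t+o(1)$, because $D(E)$ converges weakly to
the distribution of $v$ and obeys Wegner's bound\cite{wegner} $D\le1/\Delta$.

At $U=\infty$, the bosonic matrix acts on spin-independent vectors as the matrix
of spinless hard-core bosons, and so has the same Perron eigenvalue. Therefore
$E_L(g)$ is bounded below by the energy of free spinless fermions with periodic
or antiperiodic boundary conditions. Fully polarized states bound $E_L(0)$ from
above by the corresponding energy at $g=0$, up to a boundary term of order one.
Equation (\ref{free}) then gives
$\xi_0^{-1}\ge\langle\ln|v|\rangle-\ln t+o(1)$. In the two cases
$\langle\ln|v|\rangle$ equals $\gamma(0)$ and $\gamma(\infty)$, respectively.
Both exceed $\gamma(U_\xi)$, which proves Eq.~(\ref{strict}).

The two approximations of Ref.~\onlinecite{hks1} also have the form
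(\ref{box}). They differ from the exact result only on singly occupied sites.
The atomic-limit scheme replaces $1/w$ by $a$ or $b$ with equal probability,
which gives $\alpha=0$. The Hartree-Fock scheme replaces it by $|a-b|/2$, which
gives $\alpha=-\ln2$. With these values, Eq.~(\ref{Umax}) reproduces both maxima
found there. Table~\ref{tab} evaluates the three formulas at quarter filling.

\begin{table}[h]
\caption{Position and depth of the minimum of $\xi^{-1}$ at $\rho=\frac12$, from
Eqs.~(\ref{box}) and (\ref{Umax}).}\label{tab}
\begin{ruledtabular}
\begin{tabular}{lccc}
 & $\alpha$ & $U_\xi/\Delta$ & $\xi^{-1}(0)-\xi^{-1}(U_\xi)$\\ \hline
Atomic limit & $0$ & $0.268$ & $0.339$\\
Hartree-Fock & $-0.693$ & $0.375$ & $0.562$\\
Exact & $-1.061$ & $0.421$ & $0.709$
\end{tabular}
\end{ruledtabular}
\end{table}

Both schemes underestimate the delocalization. They assign a single energy
denominator to a singly occupied site, whereas charge can cross it through
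either a hole or a doubly occupied state. The sum $1/a+1/b$ of the two channels
alone would give $\alpha=-1$. The remaining $-0.061$ comes from the spin
correlations contained in $T_m$.

Since the spins are treated exactly, half filling needs no separate discussion.
There $U_\xi=\Delta/(1+2e^\alpha)\approx0.591\Delta$. It also provides an
independent check. Without disorder we have $a=b=U/2$, and Eq.~(\ref{w}) gives
\begin{equation}
\xi^{-1}\simeq\ln\left[\frac{2U}{t}\,\frac{\Gamma(3/4)^2}{\Gamma(1/4)^2}\right]
\approx\ln\frac{U}{4.377\,t}.
\end{equation}
This is the large-$U$ limit of the Bethe-ansatz result of Stafford and
Millis\cite{sm} for the clean chain.

\section{Conclusion}

We determined the strong-disorder localization length of the interacting
Hubbard-Anderson model at zero temperature, including the term of order one in
$\xi^{-1}$. Equation (\ref{w}) takes the place of the strong-disorder Thouless
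formula. For box disorder it yields a single maximum of $\xi(U)$, at the
position (\ref{Umax}), in every dimension and at every filling. Static screening
gives the singular term $\hat U\ln\hat U$ correctly, but not the term linear in
$\hat U$, and therefore not the position or the height of the maximum.

The result has three limitations. First, the two-sided statement takes $t\to0$
before $\delta\to0$. At $\delta=0$ and $0<U<\infty$ we have only a lower bound
on $\xi$. This suffices for Eq.~(\ref{strict}), but it does not prove
localization of the interacting ground state at fixed $t$. Second, for $d\ge2$
we have not excluded an exceptional set of hopping amplitudes of density zero.
Third, we have not shown that the depinning length of the interacting system
equals the decay length of its single-particle propagator. The
interaction-induced metal-insulator transition suggested in
Ref.~\onlinecite{hks1} for three dimensions lies outside the strong-disorder
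regime and is not addressed here.

\end{document}
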